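\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lef}{\mathbb{L}^{\mathfrak{m}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pb}{\overline{\mathcal{P}}}
\newcommand{\Psb}{\overline{\Psi}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}

\title{\textbf{Motivic Galois coaction and Feynman graphs\\ with arbitrary kinematics}}
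\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown proved that, for generic kinematics, the Galois conjugates of bounded weight of convergent Feynman integrals of all loop orders span a finite-dimensional space. This theorem does not apply on the mass shell. We prove finiteness for the Laurent coefficients of dimensionally regularized integrals with arbitrary real kinematics. It holds modulo $2\pi i$ in general, and exactly when the second Symanzik polynomial has non-negative coefficients. We then determine the conjugates of low weight. For motivic periods, and at all loop orders, we obtain the first-entry condition, the second-entry conjecture of Chicherin, Henn and Mitev, and Schnetz's conjecture on the electron $g-2$ up to transcendental weight two. We also show that the first two entries of every planar massless integral are those of one-loop functions and products of logarithms.
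\end{abstract}

\section*{Introduction}
\subsection*{Context}

Let $G$ be a connected Feynman graph with $N$ edges, $h$ loops and Symanzik polynomials $\Psi_G,\Xi_G$. In $D$ dimensions, and with propagator powers $\nu_e$, its Feynman integral has the Lee--Pomeransky form \cite{LP}
\begin{equation}\label{LP}
\frac{\Gamma(D/2)}{\Gamma\big((h+1)D/2-\sum\nu_e\big)\prod\Gamma(\nu_e)}
\int_{\R_{>0}^N}(\Psi_G+\Xi_G-i0)^{-D/2}\prod_e\alpha_e^{\nu_e}\frac{d\alpha_e}{\alpha_e}.
\end{equation}
Physical predictions are assembled from the Laurent coefficients of \eqref{LP} at integral $\nu_e$ and even $D$. Such coefficients are periods \cite{BB,BW}, so one can ask for their conjugates under the motivic Galois group.

The main structural result is due to Brown \cite{B2}. For a fixed number of masses and momenta in generic position, the conjugates of weight at most $k$ of all convergent Feynman integrals span a finite-dimensional space, which is controlled by small graphs. This is the reason for computing the coaction on small graphs, as was done by Tapu\v{s}kovi\'c for one-loop graphs and the sunrise \cite{T1,T2}, and by Mounoud in momentum space \cite{Mo}. However, genericity requires $q_I^2\neq0$ and $q_I^2+m^2\neq0$ for all partial sums $q_I$ of momenta, and so it fails as soon as one particle is on shell. The paper \cite{T1} ends by asking what happens outside the generic locus, in particular in QED.

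There are two difficulties. On shell, cancellations in $\Xi_G$ produce boundary strata which are not those of the generic theory. Moreover, when $\Xi_G$ has coefficients of both signs, the contour can be pinched in its interior. This happens for massless $2\to2$ scattering from three loops on \cite{GHJM}.

Nevertheless, several constraints in low weight are used or conjectured on shell. The \emph{first-entry condition}, which is derived from a physical argument about branch cuts \cite{GMSV}, says that the symbol of a massless integral begins with a Mandelstam invariant. Chicherin, Henn and Mitev \cite{CHM} conjectured a \emph{second-entry condition} for five-point integrals. He, Li and Yang \cite{HLY} conjectured that the first two entries in planar $\mathcal N=4$ Yang--Mills theory come from one-loop boxes and products of logarithms. Schnetz \cite{S} conjectured a list of all conjugates of low weight of the electron $g-2$, which begins with $1$ and $\pi^2$. We prove a finiteness theorem for arbitrary kinematics, and derive these constraints from the same mechanism.

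\subsection*{Contents}

In the first section we lift the Laurent coefficients of \eqref{LP} to motivic periods over a field $K\subset\mathbb C$ containing the kinematic invariants. To any class of graphs we attach a Galois-stable $K$-algebra $\FF$ containing these lifts. It lies in the ring $\PP^+$ of effective periods. We write $\Lef$ for the motivic $2\pi i$ and put $\Pb=\PP^+/\Lef\PP^+$. Symbols are defined on this quotient. Weights are Hodge weights, so a logarithm has weight $2$.

The second section contains the general result.

\begin{thm}\label{main}
Fix finitely many real masses, and finitely many external momenta with real scalar products, with no genericity assumption. Let $\FF$ be the algebra attached to all graphs with these kinematics.
\begin{enumerate}[(a)]
\item For every $k\geq1$ the image of $W_k\FF$ in $\Pb$ is finite-dimensional. It lies in the algebra generated by zeta values and by periods of the faces of dimension less than $k$ of the Newton polytopes of the $\Psi_G+\Xi_G$.
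\item The image of $W_2\FF$ lies in the span of $1$, of the motivic logarithms of the non-zero numbers among $m^2$, $q_I^2$, $q_I^2+m^2$, and of the two-dimensional one-loop bubbles with two non-zero masses.
\item If one only allows graphs for which $\Xi_G$ has non-negative coefficients, then (a) and (b) hold for $W_k\FF$ itself.
\end{enumerate}
\end{thm}

Part (b) is the first-entry condition, with or without masses. The argument by weights and face maps is modelled on \cite{B2}. The new points are that it can be run on the Newton polytope of an arbitrary polynomial, and that modulo $\Lef$ the period does not depend on the contour, even when the contour is pinched.

In the third section we treat QED with one massive fermion. Let $\FF_{\mathrm{QED}}$ be the $\Q$-algebra attached to on-shell self-energy and vacuum graphs with conserved fermion number. It contains motivic lifts of all perturbative coefficients of $g-2$.

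\begin{thm}\label{qed}
Each $W_k\FF_{\mathrm{QED}}$ is finite-dimensional, and
\[
W_3\FF_{\mathrm{QED}}=\Q,\qquad W_4\FF_{\mathrm{QED}}=\Q\oplus\Q\,\zeta^{\mm}(2).
\]
\end{thm}

Thus $\log 2$, $\pi$ and Catalan's constant are not conjugates of $g-2$ at any loop order. This proves the first three rows of the table conjectured in \cite{S}.

In the fourth section we classify the sources of weight $4$ for all massless graphs with wide-angle kinematics (Proposition \ref{classification}). This has the following consequences. Put $s_{ij}=2q_i\cdot q_j$.

\begin{thm}\label{second}
Let all internal masses vanish. Let $q_1,\ldots,q_Q$ be light-like, with $Q\geq4$ and $q_I^2\neq0$ for $2\leq|I|\leq Q-2$, and let $K$ be algebraically closed.
\begin{enumerate}[(a)]
\item For the class of planar graphs, the image of $W_4\FF$ in $\Pb$ lies in the span of the periods defined over $\overline\Q$, the $\log^{\mm}q_I^2$ and their pairwise products, and the periods of weight at most $4$ of one-loop triangles and boxes whose corners are cyclic intervals of legs.
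\item Let $Q=5$, with five independent invariants. For the class of all graphs, no symbol of an element of $\FF$ begins with $s_{12}\otimes(s_{12}+s_{15})$, or with a permutation of this pair.
\end{enumerate}
\end{thm}

Part (b) is the conjecture of \cite{CHM}; its precise meaning is given in \S\ref{end}. Part (a) shows that, in the planar case, the one-loop triangle and box already supply every dilogarithm which can occur in the first two entries. Massive external legs are covered by writing their momenta as sums of two light-like vectors.

\section{Technical background}

\subsection{Motivic periods}
We work with Nori motives over $K$ \cite{HMS} and their inductive limits. The six operations for Nori motivic sheaves \cite{IM,Tu} make all cohomology groups and maps below motivic. Exactness can be checked in the Betti realization. If $K$ is the function field of a space of kinematics, embedded in $\mathbb C$ by a generic point, we obtain families of periods in the sense of \cite{B1}.

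For a motive $M$ and $\sigma\in M_B^\vee$, the map $\omega\mapsto[M,\sigma,\omega]^{\mm}$ is Galois equivariant, hence strict for the weight filtration. The same holds for multiplication of periods. Call $M$ \emph{effective} if its Hodge types satisfy $p,q\geq0$, and \emph{$1$-effective} if they satisfy $p,q\geq1$. Both properties are stable under subquotients and extensions. The periods of effective motives form $\PP^+$, and those of $1$-effective motives form $\Lef\PP^+$.

The symbol of an effective mixed Tate family of weight at most $2n$ is its $n$-fold iterated coaction, with letters taken modulo constants. It vanishes on $\Lef\PP^+$, and its first $j$ entries are symbols of conjugates of weight at most $2j$.

\subsection{Motivic lifts of Laurent coefficients}
Let $g\neq0$ be a Laurent polynomial over $K$ on $\T=\Gm^n$, and let $U=U_g=\T\setminus\{g=0\}$. Put $f_0=g$ and $f_i=x_i$ for $1\leq i\leq n$. These units define a Kummer extension $0\to\Q\to\mathcal K\to\Q(-1)^{n+1}\to0$ on $U$. Let
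\[
\LL=\LL_g=\varinjlim\operatorname{Sym}^m\mathcal K .
\]
Its de Rham realization is $\mathcal O_U[\ell_0,\ldots,\ell_n]$ with $\nabla\ell_i=d\log f_i$. A Betti stalk consists of the $\Q$-valued polynomial functions on the $\Z^{n+1}$-torsor of branches of $(\log f_i)_i$. The quotient $\LL/\Q$ is an iterated extension of objects $\Q(-m)$ with $m\geq1$. The operators $\partial_i=\partial/\partial\ell_i$ are morphisms $\LL\to\LL(-1)$.

\begin{lemma}\label{torsion}
The kernel and cokernel of $\mathrm{can}:H^n_c(U,\LL)\to H^n(U,\LL)$ are killed by a product $r(\partial)$ of non-zero rational linear forms in the $\partial_i$.
\end{lemma}
\begin{proof}
Let $\iota:U\to\overline U$ be a normal crossing compactification. For a boundary component $E$ put $\partial_E=\sum\ord_E(f_i)\partial_i$. The monodromy $\exp(2\pi i\partial_E)$ acts trivially on the stalks of $R^q\iota_*\LL$ along $E$, so $\partial_E$ kills them. The $f_i$ embed $U$ as a closed subvariety of $\Gm^{n+1}$, so every boundary point lies on some $E$ with $\partial_E\neq0$. Hence a power of the product of these forms kills $H^*(\overline U\setminus U,R\iota_*\LL)$.
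\end{proof}

Define $\mathrm{reg}(y)=rc$, where $\mathrm{can}(c)=ry$. This map is well defined, commutes with the $\partial_i$, and satisfies $\mathrm{can}\circ\mathrm{reg}=r^2$.

Suppose that $g$ is real. The chain $\R^n_{>0}\cap U$, with the real branches of $\log x_i$ and the branch $\log(g-i0)$, defines a Betti functional $\sigma$ on $H^n_c(U,\LL)$. For an algebraic $n$-form $\omega$ on $U$ put
\begin{equation}\label{lift}
I^{\mm}(\epsilon)=r(\epsilon)^{-2}\Big[H^n_c(U,\LL),\ \sigma,\ \mathrm{reg}\big(\omega\,e^{\sum\epsilon_i\ell_i}\big)\Big]^{\mm},
\end{equation}
where the bracket is a power series in $\epsilon_0,\ldots,\epsilon_n$.

The period of \eqref{lift} is the meromorphic continuation of $\int_\sigma\omega\prod f_i^{\epsilon_i}$. Indeed, this continuation is $p^{-1}\int_{\tilde\sigma}\omega\prod f_i^{\epsilon_i}$, where $p\neq0$ is a Laurent polynomial in the $e^{2\pi i\epsilon_j}$ and $\tilde\sigma$ is a compact twisted cycle homologous to $p\sigma$ \cite[\S3.2]{AK}. Now use $\tilde\sigma\circ\mathrm{can}=\sigma\circ p(e^{2\pi i\partial})$, and the fact that $\partial_i$ acts on the series in \eqref{lift} as $\epsilon_i$.

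\begin{defi}
For a class of Feynman graphs, $\FF$ is the $K$-algebra generated by the $\zeta^{\mm}(j)$, $j\geq2$, and by all periods $[H_c^N(U_g,\LL),\sigma,\eta]^{\mm}$, where $g=\Psi_G+\Xi_G$ and $G$ is in the class.
\end{defi}

This algebra is effective and Galois-stable. After the usual removal of Euler's constant from the gamma factors, \eqref{lift} lifts every Laurent coefficient of \eqref{LP} to $\FF$. One expands first in the $\nu_e$ and then in $D$. Lifts of this kind were studied for Lauricella functions in \cite{BD}, and a Galois theory of algebraic Mellin transforms has been announced by Brown, Dupont, Fres\'an and Tapu\v{s}kovi\'c. We claim no novelty for the idea of this construction.

\section{Faces of the Newton polytope: proof of Theorem 1}

\subsection{The motive of a Laurent polynomial}
Let $X$ be a smooth projective toric compactification of $\T$ whose fan refines the normal fan of the Newton polytope of $g$. The closure $Y$ of $\{g=0\}$ contains no torus orbit. Put $X^\circ=X\setminus Y$, let $j:U\to X^\circ$ be the inclusion, and define
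\[
mot_g=H^n(X^\circ,j_!\LL).
\]
A refinement of the fan induces a proper map on $X^\circ$, so $mot_g$ is independent of $X$. It does not change if $g$ is multiplied by a monomial. Nor does it change if we add a variable on which $g$ does not depend, since $H^*_c(\Gm,\Q[\ell])$ is $\Q(0)$ in degree $1$. For a face $\tau$ of the Newton polytope, let $g_\tau$ be the sum of the terms of $g$ lying on $\tau$. We regard it as a Laurent polynomial in $\dim\tau$ variables.

The orbit of a cone $c$ of dimension $p$ meets $X^\circ$ in $U_{g_c}$, where $g_c$ is the corresponding face polynomial, written in $n-p$ variables.

\begin{prop}\label{faces}
For $n\geq1$ there is an exact sequence
\[
\bigoplus_{\dim c=1}mot_{g_c}\longrightarrow mot_g\longrightarrow H^n(U,\LL),
\]
and $H^n(U,\LL)$ has weights at least $n+1$. Consequently, for $k\geq1$, the motive $W_k\,mot_g$ is the sum of images of the $W_k\,mot_{g_\tau}$ with $\dim\tau<k$.
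\end{prop}
\begin{proof}
At a point of $U_{g_c}$ the local fundamental group $\Z^p$ acts on $\LL$ by linearly independent translations. Difference operators are surjective on polynomials, so this action has no higher cohomology. Its invariants are the polynomials in the logarithms of those monomials in the $f_i$ which are units along the orbit. Hence $\mathcal J=Rj_*\LL$ is a sheaf, and its restriction to $U_{g_c}$ is $\LL_{g_c}$. The same computation for $g_c$ shows that the restriction $\mathcal J_c$ of $\mathcal J$ to the closure of $U_{g_c}$ is the derived direct image of $\LL_{g_c}$. Since $U_{g_c}$ is affine,
\begin{equation}\label{artin}
H^q(X^\circ,\mathcal J_c)=0\quad\text{for }q>n-\dim c.
\end{equation}

The sheaf $j_!\LL$ is resolved by the complex $\mathcal C$ with $\mathcal C^p=\bigoplus_{\dim c=p}\mathcal J_c$. For a ray $\rho$, the terms with $c\supset\rho$ form a subcomplex $\mathcal C_\rho$ with $\mathbb H^n(\mathcal C_\rho)=mot_{g_\rho}$. This defines the \emph{face maps} in the statement. The map $\bigoplus\mathcal C_\rho\to\mathcal C^{\geq1}$ is termwise surjective, and its kernel is in degree $p$ a sum of sheaves $\mathcal J_c$ with $\dim c=p$. By \eqref{artin} the kernel has no $\mathbb H^{n+1}$. Thus the map is surjective on $\mathbb H^n$, which proves exactness.

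The group $H^n(U)$ has weights at least $n$, and $W_nH^n(U)$ is the image of $H^n(\mathbb P^n)$ \cite[II, 3.2.17]{De}. This image is zero because $U\subset\mathbb A^n$. The filtration of $\LL$ gives the bound on weights. The last assertion follows by induction on $n$, since $W_k$ is exact.
\end{proof}

\subsection{Periods modulo \texorpdfstring{$2\pi i$}{2 pi i}}
If the coefficients of $g$ are positive, the closure of $\R^n_{>0}$ in $X$ is a compact subset of $X^\circ$. On it, evaluation at the real branches is a map $\mathcal J\to\Q$. So $\sigma$ is defined on $mot_g$, and by Stokes' theorem the face maps preserve it up to sign. In general $\sigma$ need not factor through $mot_g$. The following substitute is related to the de Rham projection of \cite{B1}.

\begin{prop}\label{modL}
There is a canonical linear map $\pi_g:(mot_g)_{\mathrm{dR}}\to\Pb$, which is preserved by the face maps up to sign. If $g$ is real, then for all $\eta$ the class of $[H^n_c(U,\LL),\sigma,\eta]^{\mm}$ in $\Pb$ is the value of $\pi_g$ on the image of $\eta$.
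\end{prop}
\begin{proof}
Let $\partial X$ be the toric boundary, and consider
\[
e:\Q(0)=H^n_c(\T)=H^n(X,\partial X)\longrightarrow H^n(X^\circ,j_!\Q)\longrightarrow mot_g .
\]
The kernel and cokernel of the first arrow are built from cohomology groups of closed toric strata with supports in $Y$. These are $1$-effective, because $Y$ has positive codimension in each stratum \cite{De}. The kernel and cokernel of the second arrow are built from the cohomology of $j_!(\LL/\Q)$, so they are $1$-effective too. Thus $e$ is injective, with $1$-effective cokernel.

Choose any Betti functional $\sigma'$ on $mot_g$ with $\sigma'\circ e=1$, and let $\pi_g(\eta)$ be the class of $[mot_g,\sigma',\eta]^{\mm}$. Two choices differ by a functional on the cokernel of $e$, so $\pi_g$ does not depend on the choice. The face maps preserve $e$ up to sign, and therefore they preserve $\pi_g$ up to sign.

On $H^n_c(U,\Q)$, both $\sigma$ and the pullback of $\sigma'$ are equal to the map to $H^n_c(\T)=\Q$. So their difference factors through $H^n_c(U,\LL)/\operatorname{im}H^n_c(U,\Q)$. This is a submotive of $H^n_c(U,\LL/\Q)$, and is $1$-effective.
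\end{proof}

Put $\Pb_k(g)=\pi_g(W_k\,mot_g)$. This space is finite-dimensional, since only finitely many graded pieces of $\LL$ contribute to $W_k$.

\begin{rmk}\label{rescale}
Let $g'(x)=c_0\,g(c_1x_1,\ldots,c_nx_n)$ with $c_i\in K^\times$. Shifting each $\ell_i$ by the corresponding logarithm maps $\LL_{g'}$ to the tensor product of $\LL_g$ with the constant object attached to the $c_i$, compatibly with $e$. Hence $\Pb_k(g')$ is contained in the sum over $j$ of $\Pb_{k-2j}(g)$ times polynomials of degree $j$ in the $\log^{\mm}c_i$.
\end{rmk}

\subsection{Faces of Feynman polytopes}
From now on $g=\Psi+\Xi$. For a set of edges $F$ write $\alpha^{F^c}=\prod_{e\notin F}\alpha_e$. Recall that
\[
\Psi=\sum_T\alpha^{T^c},\qquad \Xi=\sum_F q_{I(F)}^2\,\alpha^{F^c}+\Psi\sum_e m_e^2\alpha_e .
\]
Here $T$ runs over spanning trees, $F$ runs over spanning forests with two components, and $I(F)$ is the set of legs in one component. The \emph{cut} of $F$ is the set of edges joining its components. The terms of $g$ are
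\begin{equation}\label{terms}
\alpha^{T^c},\qquad m_a^2\,\alpha_a\alpha^{T^c}\ \ (a\notin T),\qquad \Big(q_{I(F)}^2+\sum_{a\in\mathrm{cut}(F)}m_a^2\Big)\alpha^{F^c}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be a face of dimension $n$ containing $\alpha^{F^c}$. If $a\neq b$ are massive edges in the cut of $F$, then $\alpha^{F^c}(\alpha_a/\alpha_b)^{\pm1}$ both occur in $g$, so both lie on $\tau$. Hence the cut has at most $n+1$ massive edges. The coefficients of $g_\tau$ therefore lie in a finite set independent of $G$.

Some projection to $n$ coordinates embeds the exponents of $g_\tau$ in $\{0,1,2\}^n$. It sends the lattice of $\tau$ to a lattice lying between $\Z^n$ and the span of the differences of these exponents, which has finite index. So only finitely many polynomials $g_\tau$ of dimension $n$ occur, up to monomial changes of variables.

By strictness and Propositions \ref{faces} and \ref{modL}, the generators of $\FF$ of weight at most $k$, other than zeta values, map into $\sum_{\dim\tau<k}\Pb_k(g_\tau)$. This space is finite-dimensional, and it is $K$ for $k=1$. Since multiplication is strict, (a) follows.

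For (b), a vertex has coefficient $c$ equal to $1$, $m^2$, $q_I^2$ or $q_I^2+m^2$, and contributes $1$ and $\log^{\mm}c$. Each monomial in \eqref{terms} has at most one exponent equal to $2$. So an edge of the polytope is either primitive, or joins $\alpha^{F^c}(\alpha_a/\alpha_b)^{\pm1}$. In the second case its polynomial is that of the bubble,
\[
(m_a^2x+m_b^2)(x+1)+q_I^2x .
\]
In one variable $W_2H^1(U,\LL)$ is a quotient of $H^1(U)/\langle d\log x,d\log g_\tau\rangle$. This vanishes unless $g_\tau$ has two distinct roots, in which case it is spanned by $dx/g_\tau$. That form lifts to $H^1(\mathbb P^1\setminus Y,\{0,\infty\})$, where it defines the two-dimensional bubble of \cite{T1}. This proves (b).

For (c), use $\sigma$ in place of $\pi_g$ throughout.
\end{proof}

\section{The anomalous magnetic moment: proof of Theorem 2}

\subsection{Faces and minimal spanning trees}\label{setup}
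The following notation is also used in the next section. Let $\tau$ be a face containing a monomial of $\Xi$. Choose $w\in\R^N$ which attains its maximum on the polytope exactly along $\tau$, and is so general that every rational vector orthogonal to $w$ is parallel to $\tau$. In particular,
\begin{equation}\label{generic}
w_a=w_b\quad\Longrightarrow\quad\text{the exponent of }\alpha_a/\alpha_b\text{ is parallel to }\tau .
\end{equation}
Replace $\alpha_e$ by $\alpha_et^{w_e}$ and let $t\to\infty$. Add a common constant to the $w_e$ so that $\Psi$ and $\Xi$ have the same order in $t$, and call $w_e$ the \emph{level} of $e$. If $\Psb$ is the leading coefficient of $\Psi$, then
\begin{equation}\label{gtau}
g_\tau=\Psb\cdot\big(\delta+\lim\Xi/\Psi\big),\qquad\delta\in\{0,1\}.
\end{equation}

The monomials of $\Psb$ correspond to the \emph{minimal trees}, which are the spanning trees of least total level. Take the edges of level at most $\theta$ and contract those of smaller level. The $2$-connected components of the result, including bridges and loops, are the \emph{blocks} of level $\theta$. A minimal tree is a choice of a spanning tree in each block, so $\Psb=\prod_\beta\Psi_\beta$. A block is \emph{big} if it has at least two edges.

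We will write \eqref{gtau} as a sum of $r$ non-zero \emph{parts}, in such a way that for each part some integral affine function of the exponents is $1$ on it and $0$ on the others. Then, in suitable coordinates and up to a monomial,
\begin{equation}\label{cayley}
g_\tau=A_0+z_1A_1+\dots+z_{r-1}A_{r-1},
\end{equation}
where the $A_l$ are Laurent polynomials in $d=\dim\tau-r+1$ variables.

\subsection{Graphs of QED}
A \emph{QED graph} has masses $0$ and $1$, and an external momentum with $q^2=-1$. Its massive edges are an edge-disjoint union of cycles and of one path, the \emph{line}, which joins the two external vertices. These vertices may coincide. The standard expansion of the vertex in the photon momentum, followed by on-shell renormalization, expresses each coefficient of $g-2$ as a rational polynomial in Laurent coefficients of \eqref{LP} for such graphs.

A cut has an odd number of massive edges exactly when it separates the external vertices. So a cut with $j$ massive edges has coefficient $2\lfloor j/2\rfloor$ in \eqref{terms}, and Theorem \ref{main}(c) applies. Every vertex of the polytope has coefficient $1$, and every edge has polynomial $1+x$ or $(1+x)^2$. Hence
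\begin{equation}\label{W2}
W_2\FF_{\mathrm{QED}}=\Q .
\end{equation}

\begin{lemma}\label{tate}
If $\tau$ is a face of dimension at most $3$ for a QED graph, then the motive of $U_{g_\tau}$ is mixed Tate over $\Q$.
\end{lemma}
\begin{proof}
Call a finite set of polynomials \emph{Tate} if all intersections of their zero loci in the torus have mixed Tate motives over $\Q$. If the $A_l$ form a Tate set, then \eqref{cayley} is Tate: stratify by the vanishing of the $A_l$ and rescale the $z_l$. Products of rational linear forms give Tate sets. So do \emph{sunrise products}, by which we mean products of the $\alpha_i$, the $\alpha_i+\alpha_j$ and $\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$ in three variables. The polynomial $\Psi$ of a graph with at most four edges is Tate, so we may assume that $\tau$ contains a monomial of $\Xi$.

Orient the massive edges to form a flow $c$, and let $\gamma_f$ be the fundamental cycles of a minimal tree $T$. The effective resistance between the external vertices is the least energy of a flow which differs from $c$ by a cycle. Therefore
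\[
\Xi/\Psi=v^tM^{-1}v,\qquad M_{ff'}=\sum_e\alpha_e\gamma_f(e)\gamma_{f'}(e),\qquad v_f=\sum_e\alpha_ec(e)\gamma_f(e).
\]
The matrix $t^{-(w_f+w_{f'})/2}M_{ff'}$ tends to the direct sum of the corresponding positive definite matrices $M_\beta$ of the blocks. As $\Xi/\Psi$ is bounded, every massive edge of $\gamma_f$ has level at most $w_f/2$, and
\[
\lim\Xi/\Psi=\sum_\beta F_\beta/\Psi_\beta,\qquad F_\beta=\Psi_\beta\cdot\bar v^{\,t}M_\beta^{-1}\bar v ,
\]
where $\bar v_f$ retains the edges of level $w_f/2$.

In particular, a massive edge of positive level lies in every minimal tree. We call such an edge a \emph{segment}. If $\beta$ has negative level, then $F_\beta=0$. If $\beta$ has level $\theta>0$, then $\bar v$ is linear in the segments of level $\theta/2$. If $\beta$ has level $0$, then it is itself a QED graph and $F_\beta=\Xi_\beta$, because contracting $T\setminus\beta$ turns all remaining massive edges outside $\beta$ into loops.

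The parts are $\delta\Psb$ and the terms $\Psb F_\beta/\Psi_\beta$. They are separated by the total degree and by the degrees in the blocks containing a cycle. Group the segments by level. By \eqref{generic}, the sum of $(\text{size}-1)$ over all blocks and all groups of segments is at most $d$.

If no block has two or more loops, every part is a product of linear forms, and we are done. Otherwise $d\geq2$, so $r\leq2$. For a sunrise block $F_\beta=\sum_{i=1}^3\alpha_il_i^2$, where the $l_i$ are linear forms with $l_1+l_2+l_3=0$. At level $0$ this is zero or one of
\[
\alpha_1^2(\alpha_2+\alpha_3),\qquad(\alpha_1+\alpha_2)\Psi_\beta,\qquad(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)(\alpha_2+\alpha_3).
\]
If it involves a single segment $a$, it is $\alpha_a^2(\alpha_i+\alpha_j)$, since vertices have coefficient $1$. When $r=2$, the only big block is a sunrise and no two segments have the same level. So both parts are sunrise products.

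When $r=1$, we have $g_\tau=F_\beta\prod_{\beta'\neq\beta}\Psi_{\beta'}$, with factors in disjoint variables. By the above, it remains to treat $F_\beta$ when $\beta$ has four edges and at least two loops. If its level is positive, $F_\beta$ involves one segment $a$, and is $\alpha_a^2$ times a face polynomial of $\Psi_{G\setminus a}$ in four variables. So it is Tate. At level $0$ there are two graphs.

The first is a sunrise with one edge subdivided into edges $1,2$. If both are massive, $\Xi_\beta$ is a sunrise product evaluated at $\alpha_1+\alpha_2$. If $2$ is massless, then $\Xi_\beta=\alpha_2\Xi_{\beta\setminus2}+\Xi_{\beta/2}$, and both coefficients are sunrise products. In either case $\Xi_\beta$ is Tate.

The second consists of four parallel edges. With one or three massive edges, $\Xi_\beta$ is
\[
\alpha_1^2\big(\alpha_4(\alpha_2+\alpha_3)+\alpha_2\alpha_3\big)\quad\text{or}\quad
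\alpha_4\prod_{i<j\leq3}(\alpha_i+\alpha_j)+\alpha_1\alpha_2\alpha_3(\alpha_1+\alpha_2+\alpha_3),
\]
and both are Tate. With two or four, it is $\Psi_\beta\sum_{a\text{ massive}}\alpha_a$. The first factor is linear in the $1/\alpha_e$ up to a monomial, and the two zero loci meet in lines $\alpha_i+\alpha_j=\alpha_k+\alpha_l=0$. So this polynomial is Tate as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qed}]
Finiteness is Theorem \ref{main}(c). The complex computing $mot_{g_\tau}$ is an iterated extension of Tate twists of the motives of the strata $U_{g_c}$. By Proposition \ref{faces} and Lemma \ref{tate}, $W_4\FF_{\mathrm{QED}}$ therefore consists of periods of mixed Tate motives over $\Q$. Their realizations are stable under subquotients \cite[2.14]{DG}. By \eqref{W2}, the motive corresponding to $W_4\FF_{\mathrm{QED}}$ is an extension of copies of $\Q(-2)$ by $\Q(0)$. It splits because $K_3(\Q)\otimes\Q=0$. Its periods are spanned by $1$ and $(\Lef)^2=-24\zeta^{\mm}(2)$.
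\end{proof}

\begin{rmk}
Suppose that an element of $\FF_{\mathrm{QED}}$ equals $a\Li^{\mm}_4(\frac12)+b(\log^{\mm}2)^4+c\,\zeta^{\mm}(3)\log^{\mm}2$, up to multiples of $\zeta^{\mm}(2)(\log^{\mm}2)^2$ and $\zeta^{\mm}(4)$. In its unipotent coaction, $\log^{\mm}2$ has coefficient $(4b-a/6)(\log^{\mathfrak u}2)^3+c\,\zeta^{\mathfrak u}(3)$. Hence $b=a/24$ and $c=0$. This explains the combination $\Li_4(\frac12)+\frac1{24}\log^42$ in the three-loop result \cite{LR}.
\end{rmk}

\section{Massless graphs: proof of Theorem 3}

We assume the hypotheses of Theorem \ref{second}. Then $g$ has degree at most one in each variable, and a forest occurs in $\Xi$ exactly when both its components carry at least two legs. We identify a leg with the vertex at which it is attached.

\subsection{Hard, collinear and soft edges}
A division of edges into hard, jet and soft subgraphs is known for the facets arising in the on-shell expansion \cite{GHJMS,Ma}. We need an exact formula for every face. We derive it by viewing $G$ as a network with resistances $\alpha_et^{w_e}$; see \cite{LyP} for Green's functions, forest formulas and Wilson's algorithm. Give a minimal tree $T$ the probability $\alpha^{T^c}/\Psb$.

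\begin{prop}\label{structure}
There are a connected subgraph $\Hh$ and sets of edges $J_1,\ldots,J_Q$, called jets, which are pairwise edge-disjoint unions of blocks, such that
\begin{equation}\label{hs}
\lim\frac{\Xi}{\Psi}=\sum_\beta\frac{\Xi_\beta(P)}{\Psi_\beta}+\sum_{i<j}s_{ij}\sum_{u,v}\gamma_{iu}M_{uv}\gamma_{jv}.
\end{equation}
The terms have the following meaning.
\begin{enumerate}[(1)]
\item $\beta$ runs over the \emph{hard} blocks, which are those of level $0$ in $\Hh$. The momentum entering $\Hh$ at a vertex $u$ is $P_u=\sum\mu_i(u)q_i$. Here $\mu_i(u)$ is the probability that the path from $i$ to $\Hh$ in a minimal tree ends at $u$. This path always lies in $J_i$.
\item In the second sum, $u$ and $v$ are vertices of $J_i$ and $J_j$ outside $\Hh$. The polynomial $\Psb\gamma_{iu}$ is the sum of $\alpha^{F^c}$ over the forests $F=T\setminus e$, where $T$ is minimal and $e$ is an edge of highest level on the path from $u$ to $\Hh$ which also lies on the path from $i$ to $\Hh$. It is $\Psb$ times a function of degree $1$ in the variables of $J_i$.
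\item $M_{uv}$ involves only the remaining edges, and different pairs $(u,v)$ give different monomials in these edges. Group the remaining edges into \emph{webs}, by connectivity through vertices outside $\Hh$ and the jets. Then $M_{uv}$ is a sum of terms, each of degree $-1$ in the variables of one web joining $u$ to $v$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a minimal tree $T$, and a vertex $o$ such that each component of $T\setminus o$ has at most $Q/2$ legs. An edge $e\in T$ of positive level separates at most one leg from $o$, since otherwise the forest $T\setminus e$ would make $\Xi/\Psi$ unbounded. Let $\Hh$ be the component of $o$ in the graph of edges of level at most $0$. Take $I(F)$ to be the set of legs separated from $o$. Then
\[
\Xi/\Psi=\sum_{i<j}s_{ij}R^o_{ij},\qquad R^o_{ij}=\Psi^{-1}\sum_{F:\ i,j\in I(F)}\alpha^{F^c},
\]
and $R^o$ is the Green's function of the network grounded at $o$.

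We claim that $R^o_{ij}$ is bounded for $i\neq j$. Otherwise choose $F$ with $|I(F)|\geq2$ and $\alpha^{F^c}/\Psi$ unbounded, and with $|F\setminus T|$ minimal. It does not occur in $\Xi$, so $|I(F)|\geq Q-1\geq3$. Its cut has no edge of level at most $0$, so the component $S$ of $F$ not containing $o$ avoids $\Hh$. Thus each component of $F\cap T$ in $S$ carries at most one leg. There are at least three such components, and the edges of $F\setminus T$ join them into a tree. Let $Z$ be a leaf of this tree, attached by an edge $f$. The path in $T$ between the ends of $f$ leaves $Z$ through an edge $e\notin F$ with $w_e\leq w_f$. Exchanging $f$ for $e$ removes at most one leg from $I(F)$ and does not lower the order in $t$. This contradicts minimality.

Let $R$ be the Green's function with all of $\Hh$ grounded, and consider the random walk stopped on $\Hh$. By the Markov property,
\[
R^o_{ij}=R_{ij}+\sum_{u,v\in\Hh}\mu_i^t(u)\,R^o_{uv}\,\mu_j^t(v),
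\]
where $\mu^t_i$ is the exit distribution of the walk from $i$. On $\Hh$, the function $R^o$ tends to the Green's function of $\Hh$ with its edges of negative level contracted. By Wilson's algorithm $\mu_i^t\to\mu_i$. Since $q_i^2=0$, this gives the first sum in \eqref{hs}.

Let $V_i$ be the set of vertices outside $\Hh$, and $J_i$ the set of edges, which the walk from $i$ visits with probability bounded away from $0$. For $v\in V_i$ and $j\neq i$ we have $R_{ij}\geq\Pr_i(\text{visit }v)R_{vj}$, so $R_{vj}$ is bounded. On the other hand $R_{vv}\to\infty$, and $R_{iv}$ has the same order as $R_{vv}$. Hence the $V_i$ are disjoint, and so are the $J_i$.

With probability tending to $1$, a walk started in $V_i$ uses only edges of $J_i$. By Wilson's algorithm, every minimal tree therefore connects $V_i$ to $\Hh$ inside $J_i$. So $J_i$ is a union of blocks, and the leading coefficient $\gamma_{iu}$ of $R_{iu}$, for $u\in V_i$, can be computed in $J_i$ alone. As $R_{iu}$ has the order of $R_{uu}$, its leading forests are those forests of least total level separating $u$ from $\Hh$ which also separate $i$ from $\Hh$. This is (2).

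Finally, cut a walk from $i$ to $j$ at its last vertex $u$ in $V_i$, and at the next vertex $v$ in $V_j$. The walks through a vertex $z$ of a third jet contribute at most $R_{iz}R_{zj}/R_{zz}$, which tends to $0$. So $\lim R_{ij}=\sum\gamma_{iu}M_{uv}\gamma_{jv}$, summed over the pairs which contribute at order $t^0$. Here $M_{uv}$ is the leading coefficient of the effective conductance between $u$ and $v$ through the webs. Its numerator is a sum over forests in which $u$ and $v$ are the only two vertices of $\Hh\cup\bigcup V_k$ joined to each other. This gives (3).
\end{proof}

The parts of $g_\tau$ are $\delta\Psb$, one \emph{hard part} for each non-zero term of the first sum in \eqref{hs}, and the \emph{soft part} given by the second sum. They are separated by the total degree and the degrees in the hard blocks. The degrees of a soft monomial in the jets determine its pair $\{i,j\}$, and its coefficient is $s_{ij}$.

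\begin{lemma}\label{switch}
Suppose that $J_i$ has at least two big blocks, that each has two edges, and that $\mu_i$ depends on each. Then there are big blocks $x\neq y$ and an edge $a\in x$ such that, in the minimal trees containing $a$, the path from $i$ to $\Hh$ is independent of the choice made in $y$.
\end{lemma}
\begin{proof}
Call a block of level $\theta$ attaching if it meets the component of $\Hh$ in the graph of edges of level less than $\theta$. The path crosses attaching blocks in decreasing order of level. Each of them, and finally the endpoint, is determined by the edge used in the previous one. So only attaching blocks affect $\mu_i$. Let $x$ be the first big one crossed, and let $y$ be another big block, of highest possible level. It can be reached from $x$ only without crossing a further big block. If both edges of $x$ led to $y$, then $\mu_i$ would not depend on $x$. So one of them avoids $y$.
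\end{proof}

\subsection{Faces of dimension two and three}
Write $g_\tau=\sum c_m\alpha^m$. Its \emph{cross-ratios} are the products $\prod c_m^{n_m}$ with $\sum n_m=0$ and $\sum n_mm=0$. Together with the support, they determine $g_\tau$ up to the rescalings of Remark \ref{rescale}. Call $\tau$ \emph{rigid} if they are all equal to $1$. For example, simplices and faces of $\Psi$ are rigid. Call a three-dimensional face \emph{essential} if $W_4H^3(U_{g_\tau},\LL)\neq0$. Call a polynomial \emph{split} if it is a monomial times a product of binomials $\alpha_a+c\alpha_b$.

\begin{lemma}\label{inessential}
A three-dimensional face is not essential if $g_\tau$ is reducible as a Laurent polynomial. The same holds if $g_\tau=A+zB$, where $A,B$ are polynomials on $\Gm^2$ and each irreducible factor of $A$ has at most one zero in common with $B$. In particular it holds when $A$ and $B$ are supported on the same unimodular triangle, and when both are homogeneous in the $\alpha_e$ and one is split.
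\end{lemma}
\begin{proof}
Let $Z=\{g_\tau=0\}\subset\Gm^3$. The motive $W_4H^3(U,\LL)$ is a quotient of $W_4H^3(U)$, which embeds in a twist of the Borel--Moore homology group $W_{-2}H_2^{BM}(Z)$. This group is generated by the corresponding groups of the components of $Z$. If $g_\tau$ is reducible, its factors involve disjoint sets of edges. Each component is then the product of a curve with $\Gm$, and contributes nothing.

Let $A+zB$ be irreducible. Removing from $Z$ the lines $\{p\}\times\Gm$ with $A(p)=B(p)=0$ leaves an open subset of $\mathbb A^2$, for which $W_2H^2=0$. So these lines generate $W_{-2}H_2^{BM}(Z)$. By hypothesis each is the support of the divisor of a factor of $A$, so its class vanishes.

For the last sentence, two distinct lines meet at most once. If $\alpha_a+c\alpha_b$ divides $A$, then some exponent other than those of $\alpha_a,\alpha_b$ is non-zero on the character lattice of $\Gm^2$. It takes only the values $0,1$ on $B$, so $B$ has degree at most one on the curve $\alpha_a+c\alpha_b=0$.
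\end{proof}

\begin{prop}\label{classification}
Let $\tau$ be a face which is not rigid, and is either two-dimensional, or three-dimensional and essential. Up to rescaling, $g_\tau$ is one of the following.
\begin{enumerate}[(i)]
\item $1+x+y+uxy$, where $u=q_I^2/q_{I\cup i}^2$ or $u=q_I^2\,q_{I'\cup i}^2/(q_{I\cup i}^2\,q_{I'}^2)$, with $I\subsetneq I'$ and $i\notin I'$.
\item The polynomial $\Psi+\Xi$ of a one-loop triangle, or the polynomial $\Xi$ of a one-loop box, with at least two legs at every corner.
\item $\sum_{a,b,c\in\{0,1\}}(q_I+aq_i+bq_j+cq_L)^2x^ay^bz^c$, where $I,\{i\},\{j\},L,I'$ is a partition of the legs into non-empty sets.
\item A polynomial all of whose monomials are soft.
\end{enumerate}
In cases (i)--(iii), each set of legs occurring in a coefficient is cut off by a spanning forest of $G$.
\end{prop}
\begin{proof}
Assume that we are not in case (iv), so that some part is not soft. Let $d_0=\sum_\beta(|\beta|-1)$. Up to a monomial, a part which is not soft is a polynomial in the variables of the big blocks, homogeneous in each block. By \eqref{generic} we have $d_0\leq d$, with equality if there is no soft part. We denote a two-edge block and the ratio of its two variables by the same letter.

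A hard block with a single edge $e$ contributes $\alpha_e(\sum\xi_iq_i)^2$ to \eqref{hs}, where $\xi_i$ is the probability that leg $i$ enters $\Hh$ on a given side of $e$. Suppose that the big blocks affecting the $\xi_i$ are two-edge blocks $x_i$ in distinct jets. Apart from the other factors of $\Psb$, this part is then
\begin{equation}\label{cube}
\sum_S q_{I\cup S}^2\prod_{i\in S}x_i .
\end{equation}
If a jet with one two-edge block affects two such hard edges, both separate its two entry points into $\Hh$. The two sets $I$ are then nested.

\smallskip\noindent\emph{Dimension two.} The face is a parallelogram. If $r=2$, the parts are binomials in a single two-edge block. Each has equal coefficients unless it is of the form \eqref{cube}. This gives (i).

If $r=1$, there are two big blocks, each with two edges. Since $\tau$ is not rigid, both lie in jets and affect a single hard edge. For distinct jets, \eqref{cube} gives (i) with $I'=I\cup j$. If both lie in $J_i$, all coefficients are $q_I^2$ or $q_{I\cup i}^2$, and two adjacent ones are equal by Lemma \ref{switch}. This gives (i) again.

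\smallskip\noindent\emph{Dimension three, $r\geq3$.} The $A_l$ in \eqref{cayley} have degree at most one in at most one variable. Lemma \ref{inessential} applies, with one of the parts as $A$.

\smallskip\noindent\emph{Dimension three, $r=2$.} Neither part is split, so $d_0=d=2$. The monomials of a soft part therefore agree outside the big blocks, and have the same degree in each block. By Proposition \ref{structure}(3), a soft part consists of a single term $s_{ij}\Psb\gamma_{iu}M_{uv}\gamma_{jv}$. Moreover the edge $e$ in Proposition \ref{structure}(2) stays in one block.

Suppose first that there is one big block $\beta$, with three edges. If it is neither hard nor in a jet, each part has equal coefficients, and $\tau$ is rigid. If it is hard, every part other than its own is a monomial multiple of $\Psi_\beta$. Also $\Xi_\beta$ is zero or split unless $\beta$ is a triangle with at least two legs at each corner. This gives (ii).

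If $\beta$ lies in a jet, a part is supported on the triangle of $\Psi_\beta$ unless it is soft and $e\in\beta$. In that case it is split. Indeed, if $\beta$ has three parallel edges, then $T\setminus e$ contains none of them. If $\beta$ is a triangle, then $T\setminus e$ contains one of its edges, and this cannot be the edge joining the vertices where the path from $u$ enters and leaves $\beta$. So $\tau$ is not essential.

Suppose next that there are two big blocks $x,y$, each with two edges. A part which is neither soft nor split comes from a single hard edge affected by both $x$ and $y$. So both lie in jets. If the jets are distinct, a soft part would be split. Both parts are then of the form \eqref{cube}, with sets $I\subset I\cup L$. If $L$ is empty, $g_\tau$ is reducible, and if $I$ or $I'$ is empty, one part is a monomial. This gives (iii).

If $x,y$ lie in the same jet $J_i$, then in each part the coefficient of a minimal tree depends only on the path from $i$ to $\Hh$. This is clear for a hard part. A soft part which is not split must involve $\gamma_{iu}$, with $e$ a fixed block consisting of one edge. Such an edge lies on the path from $u$ in every minimal tree, so the only condition is that it lie on the path from $i$. By Lemma \ref{switch}, both curves of bidegree $(1,1)$ pass through the same point with $y=-1$ and $x\in\{0,\infty\}$. They meet at most once in $\Gm^2$, so $\tau$ is not essential.

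\smallskip\noindent\emph{Dimension three, $r=1$.} Here $d_0=3$, and the only part belongs to a hard block $\beta$. Since $g_\tau$ is irreducible and $\tau$ is not rigid, every other big block lies in a jet and affects $\Xi_\beta(P)$.

If $\beta$ is big, it has at least three vertices, for otherwise $\Xi_\beta$ is a monomial in its variables, contrary to \eqref{generic}. If it is a triangle, there is one further two-edge block $x$, and $g_\tau=A+xB$ with $A,B$ supported on the same triangle. If it is a triangle with a doubled edge, $\tau$ is a simplex. If it is a box, we obtain (ii): when one of its six coefficients vanishes, Lemma \ref{inessential} applies with $A$ a monomial.

Let $\beta$ be a single edge. Then the support of $g_\tau$ is contained in a translate of that of $\Psb$. If there is a block with four edges, this is a simplex or a square pyramid of height one, and Lemma \ref{inessential} applies with $A$ a monomial. If there are blocks with three and two edges, it is a prism, and $A,B$ lie on the same triangle. There remains the case of three two-edge blocks. If two lie in one jet, Lemma \ref{switch} gives $g_\tau=A+xB$ with $A$ divisible by $1+y$, so that $A$ is split. Otherwise \eqref{cube} gives (iii) with $|L|=1$.
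\end{proof}

By Proposition \ref{faces} and Remark \ref{rescale}, we obtain the following description for any class of massless graphs. The image of $W_4\FF$ in $\Pb$ lies in the span of the periods over $\overline\Q$, the $\log^{\mm}q_I^2$ and their pairwise products, and the spaces $\Pb_4(g_\tau)$ for the faces (i)--(iv) of these graphs.

\subsection{Planar graphs and five-point graphs}\label{end}
The polynomial (i) defines a variation over $\mathbb P^1\setminus\{0,1,\infty\}$ whose periods of weight at most $2$ are spanned by $1$ and $\log^{\mm}u$. Its symbols of length two are therefore combinations of $u\otimes u$ and $u\otimes(1-u)$, which come from $\log^2u$ and $\Li_2(1-u)$. For (ii), all proper faces are simplices, and the proof of Lemma \ref{inessential} leaves at most one further class. It gives the classical four-mass box function. These are the functions of \cite[\S2]{HLY}, except that one dual point may lie at infinity, since we do not assume dual conformal invariance. The further restriction made there on products of logarithms comes from the Steinmann relations, which we do not impose.

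\begin{proof}[Proof of Theorem \ref{second}]
(a) Draw $G$ in a disc with its legs on the boundary. A set of legs cut off by a forest is then a cyclic interval. In case (iii), the sets $I$, $I\cup i$, $I\cup j$ and $I\cup L$ would all be intervals disjoint from $I'$. This is impossible, as $I$ has only two ends.

In case (iv), a web touching the jets of $i$ and $j$ gives a path from $i$ to $j$. This path avoids $\Hh$ and the other jets, which connect all the other legs. Hence $i$ and $j$ are adjacent. Since $Q\geq4$, no web touches three jets, so each web contributes to at most one pair $\{i,j\}$. Rescaling its variables by $s_{ij}$ makes all coefficients equal. So $\tau$ is rigid, and case (iv) does not occur.

Finally, the polynomials (i) are faces of the triangle with corners $\{i\}$, $I$ and the remaining legs, and of the box with corners $\{i\}$, $I$, $I'\setminus I$ and the remaining legs. These corners, and those in (ii), are cyclic intervals. This proves (a).

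(b) By momentum conservation the three equations
\begin{equation}\label{Sigma}
s_{12}=-s_{15},\qquad s_{13}=-s_{14},\qquad s_{25}=s_{34}
\end{equation}
define the same hyperplane $\Sigma$. Let $\ord$ be a valuation of $K$ above $\Sigma$. By Theorem \ref{main}(b), the symbol of a conjugate of weight $4$ has the form $\sum c\,a\otimes b$, where each $a$ is one of the ten $s_{ij}$. The precise assertion is that the formal sum $\sum c\,\ord(b)\,[a]$ involves only $s_{25}$ and $s_{34}$. In the alphabet of \cite{CHM}, this excludes exactly the pairs listed there. It suffices to check it on the generators found above. It holds for products of logarithms, since no $s_{ij}$ vanishes on $\Sigma$.

For $Q=5$, case (ii) and the second form of $u$ in (i) do not occur, because they need six legs. So $u$ is a ratio of two of the $s_{ij}$. The only two of these which are equal on $\Sigma$ are $s_{25}$ and $s_{34}$. This settles (i).

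In case (iii) all five sets are single legs. Writing $I=\{k\}$ and $I'=\{l\}$, the cross-ratios are generated by the ratios of the three products $s_{ka}s_{la}$ with $a\neq k,l$.

In case (iv), the degrees in the jets send a monomial with coefficient $s_{ij}$ to the sum of the $i$th and $j$th basis vectors of $\Z^5$. These sums span a space of dimension at most $4$. If their linear relations involve all five legs, the pairs $\{i,j\}$ form the graph $K_{2,3}$. Then $\tau$ is a prism, and is not essential. So the relations involve four legs $i,j,k,l$, and the cross-ratios are functions of the ratios of $s_{ij}s_{kl}$, $s_{ik}s_{jl}$ and $s_{il}s_{jk}$.

In both cases we have three pairs of invariants, which span all five invariants and satisfy one linear relation with coefficients $\pm1$. By inspection, one of the equations \eqref{Sigma} relates two of these six invariants. Prescribe generic values for the three products. Choose two of the pairs so that they have these products and satisfy that equation. The third pair is then determined by its product and by the linear relation. Hence $\Sigma$ dominates the plane of the two cross-ratios. After rescaling, the letters of $g_\tau$ are algebraic functions on this plane, so they have valuation zero. This proves (b).
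\end{proof}

\begin{rmk}
Like those of \cite{B2}, our results concern motivic periods. Applying them to a closed formula for an integral assumes, as usual, that the formula also holds for the motivic lifts. We do not know whether the quotient by $\Lef$ can be removed from Theorem \ref{main}(a); this would require control of the vanishing cycles at pinch points. We have not proved the rows of transcendental weights three and four in \cite{S}. By Proposition \ref{faces}, all conjugates of those weights are periods of finitely many face polynomials, in at most seven variables, or products of these with zeta values and with each other.
\end{rmk}

\end{document}
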